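\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\Aut}{\mathrm{Aut}} \newcommand{\bbF}{\mathbb{F}}
\newcommand{\G}{\mathrm{G}} \newcommand{\GaO}{\mathrm{\Gamma O}} \newcommand{\GO}{\mathrm{O}}
\newcommand{\GU}{\mathrm{GU}} \newcommand{\J}{\mathrm{J}} \newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}} \newcommand{\Nor}{\mathbf{N}} \newcommand{\Pa}{\mathrm{P}}
\newcommand{\PGaO}{\mathrm{P\Gamma O}} \newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\PSL}{\mathrm{PSL}} \newcommand{\PSU}{\mathrm{PSU}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}} \newcommand{\SU}{\mathrm{SU}} \newcommand{\Sy}{\mathrm{S}}
\newcommand{\Tr}{\mathrm{Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
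\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Factorizations of orthogonal groups of minus type]{Factorizations of almost simple orthogonal groups of minus type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wang and Xia classified the factorizations of almost simple orthogonal groups of minus type with nonsolvable factors. We deduce their theorem directly from the classification of maximal factorizations. Seven of its eleven cases come from one fact: the automorphism group of $\bbF_{q^2}$ is transitive on the elements of trace~$1$ over $\bbF_q$ exactly when $q$ is $2$ or $4$.
\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H$ and $K$ of a finite group $G$ form a \emph{factorization}, and are called its \emph{factors}, when $G=HK$. We are concerned with the case where $G$ is \emph{almost simple}, that is, lies between a nonabelian simple group $L$ (its \emph{socle}) and $\Aut(L)$. A subgroup of such a group is \emph{core-free} if it does not contain $L$. The following question goes back to Wielandt~\cite{Wielandt1979}.

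\begin{problem}\label{Prb}
Which pairs of core-free subgroups factorize an almost simple group?
\end{problem}

Hering, Liebeck and Saxl~\cite{HLS1987} answered it for exceptional groups of Lie type. Liebeck, Praeger and Saxl~\cite{LPS1990} did so for alternating socles, and found for every socle the \emph{maximal factorizations}, those whose factors are core-free maximal subgroups. Sporadic socles are treated in~\cite{Giudici2006}, factors with several nonsolvable composition factors in~\cite{LX2019}, and solvable factors in~\cite{LX2022,BL2021}. Li, Wang and Xia~\cite{LWX2021} dealt with nonsolvable factors of orthogonal groups of minus type, and the solution of Problem~\ref{Prb} is completed in their work with Guralnick~\cite{GLWX}.

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{LWX2021}. Write $X^{(\infty)}$ for the last term of the derived series of $X$. Following~\cite{LWX2021}, a pair $(H,K)$ \emph{tightly contains} a pair $(X,Y)$ if $H\geqslant X\geqslant H^{(\infty)}$ and $K\geqslant Y\geqslant K^{(\infty)}$.

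\begin{theorem}[Li--Wang--Xia]\label{ThmMain}
Suppose that $L=\POm_{2m}^-(q)\leqslant G\leqslant\Aut(L)$ with $m\geqslant4$. For core-free subgroups $H$ and $K$ of $G$, the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $G=HK$;
\item $G/L=(HL/L)(KL/L)$, and there are a pair $(X,Y)$ in Table~$\ref{TabMain}$ and $\alpha\in\Aut(L)$ such that $(H,K)$ or $(K,H)$ tightly contains $(X^\alpha,Y^\alpha)$.
\end{enumerate}
\end{theorem}

\begin{remark}
We comment on the statement and the table.
\begin{enumerate}[{\rm(I)}]
\item The rows are those of~\cite{LWX2021}. The lemma named in a row defines $X$ and $Y$ and shows that their product is the group $Z$.
\item In~\cite{LWX2021} the factors are assumed to be nonsolvable. Our proof does not need this, so it also recovers the fact~\cite{LX2022} that solvable factors do not occur.
\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{The pairs $(X,Y)$}\label{TabMain}
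\begin{tabular}{|l|l|l|l|l|l|}
\hline
Row & $Z$ & $X$ & $Y$ & Condition & Lemma\\
\hline
1 & $\POm_{2m}^-(q)$ & $\Omega_{2m-1}(q)$ & $\SU_m(q)$ & $m$ odd & \ref{LemRow1}\\
2 & $\POm_{2m}^-(q)$ & $q^{2m-2}{:}\Omega_{2m-2}^-(q)$ & $\SU_m(q)$ & $m$ odd & \ref{LemRow1}\\
\hline
3 & $\Omega_{2m}^-(2)$ & $\Omega_{2m-2}^-(2).2$ & $\SU_m(2)$ & $m$ odd & \ref{LemRow3}\\
4 & $\GO_{2m}^-(2)$ & $\Omega_{2m-2}^-(2).2$ & $\SU_m(2).2$ & $m$ odd & \ref{LemRow3}\\
5 & $\GaO_{2m}^-(4)$ & $\Omega_{2m-2}^-(4).4$ & $\SU_m(4).4$ & $m$ odd & \ref{LemRow3}\\
\hline
6 & $\GO_{2m}^-(2)$ & $\GaO_m^-(4)$ & $\Omega_{2m-1}(2).2$ & $m$ even & \ref{LemRow6}\\
7 & $\GaO_{2m}^-(4)$ & $\GaO_m^-(16)$ & $\Omega_{2m-1}(4).4$ & $m$ even & \ref{LemRow6}\\
8 & $\GO_{2m}^-(2)$ & $\SU_{m/2}(4).4$ & $\Omega_{2m-1}(2).2$ & $m/2$ odd & \ref{LemRow6}\\
9 & $\GaO_{2m}^-(4)$ & $\SU_{m/2}(16).8$ & $\Omega_{2m-1}(4).4$ & $m/2$ odd & \ref{LemRow6}\\
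\hline
10 & $\Omega_{10}^-(2)$ & $\A_{12}$, $\M_{12}$ & $2^8{:}\Omega_8^-(2)$ & & \ref{LemRow10}\\
11 & $\Omega_{18}^-(2)$ & $3.\J_3$ & $2^{16}{:}\Omega_{16}^-(2)$ & & \ref{LemRow11}\\
\hline
\end{tabular}
\end{table}

The proof in~\cite{LWX2021} starts from a list of the possible triples $(L,H^{(\infty)},K^{(\infty)})$, taken from separate work of its authors. In~\cite{GLWX} these candidates are produced recursively from the maximal factorizations and then tested by calculating $H\cap K$. We too descend from~\cite{LPS1990}, but we assume no classification of non-maximal factorizations. Two observations keep the argument short.

First, apart from one sporadic case, one factor $K$ fixes a subspace $U$ and the other is semilinear over $\bbF_{q^2}$. The $\bbF_{q^2}$-span of $U$ singles out a type of subspace in a section of $U^\perp$, and $K$ must be transitive on the subspaces of that type. This leaves so few maximal overgroups that $K^{(\infty)}$ can be identified without induction. Second, the orbits of the field extension subgroups on the relevant vectors, or pairs of vectors, are labelled by the elements of trace~$1$ in $\bbF_{q^2}$. This gives both the existence and the completeness of Rows~3--9, and no intersection $X\cap Y$ has to be determined. Primitive prime divisors and computer calculations are not used.

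Several ingredients are not new. An element of trace~$1$ is used in~\cite{LWX2021} to calculate the intersections in Rows~3--5, and the special role of quadratic extensions of $\bbF_2$ and $\bbF_4$ is familiar from~\cite{LPS1990,Kantor2018}. Lemmas~\ref{LemH} and~\ref{LemTrans} overlap with the classifications of subspace-transitive groups in~\cite[Chapter~4]{LPS2010} and~\cite{GGP2023}, which are also derived from~\cite{LPS1990}; we prove what we need instead of quoting them.

\section{Preliminaries}

Let $S$ be a nonabelian simple group. As in~\cite{LWX2021}, subgroups $H$ and $K$ of $\Aut(S)$ form a \emph{factor pair} of $S$ if $S\subseteq HK$. The first lemma is standard; for part~(b) compare~\cite[Lemma~2]{LPS1996}.

\begin{lemma}\label{LemPair}
Let $(H,K)$ be a factor pair of $S$.
\begin{enumerate}[{\rm(a)}]
\item $HK=HSK$.
\item Put $G^*=HS\cap KS$, $H^*=H\cap G^*$ and $K^*=K\cap G^*$. Then $(H,K)$ tightly contains $(H^*,K^*)$, and $G^*=H^*K^*=H^*S=K^*S$.
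\item Suppose that $\Aut(S)=\Nor(H)S\,\Nor(K)$, with normalizers taken in $\Aut(S)$. Then for all $a,b\in\Aut(S)$ there is $\alpha\in\Aut(S)$ with $(H^a,K^b)=(H^\alpha,K^\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) holds as $HSK\subseteq HHKK$. Hence each $g\in G^*$ is a product $hk$ with $h\in H$ and $k\in K$. Here $h=gk^{-1}\in KS$ and $k=h^{-1}g\in HS$, so $G^*=H^*K^*$. Moreover, $H^*S=HS\cap G^*=G^*$ and $H^*\geqslant H\cap S\geqslant H^{(\infty)}$, and likewise for $K$. This proves~(b). For~(c), apply~(a) to the normalizers to write $ab^{-1}=xy$ with $x\in\Nor(H)$ and $y\in\Nor(K)$, and take $\alpha=x^{-1}a=yb$.
\end{proof}

If $G=HK=HS=KS$ with $H$ and $K$ core-free, then any maximal subgroups $A\geqslant H$ and $B\geqslant K$ of $G$ are core-free, so $G=AB$ is a maximal factorization. In particular, suppose that $T$ is core-free and that $TS$ acts on a set on which $T$ is transitive and $S$ is primitive. Then $T\leqslant A$ for a maximal factorization $TS=AB$ in which $B$ is a point stabilizer.

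We call $1$-spaces \emph{points} and $2$-spaces \emph{planes}. The stabilizers of a singular point, a nonsingular point and a hyperbolic plane are denoted by $\Pa_1$, $\N_1$ and $\N_2^+$. The following is the part of~\cite[Theorem~A, Tables~1--3]{LPS1990} that we use. It is not affected by the corrections collected in~\cite[\S2.2]{GLWX}.

\begin{theorem}[Liebeck--Praeger--Saxl]\label{ThmLPS}
Let $G=AB$ be a maximal factorization of an almost simple group with socle $S$.
\begin{enumerate}[{\rm(a)}]
\item If $S=\POm_{2m}^-(q)$ with $m\geqslant4$, then up to interchanging $A$ and $B$ one of the following holds:
\begin{enumerate}[{\rm(i)}]
\item $m$ is odd, $A$ is a field extension subgroup of type $\GU_m(q)$, and $B$ is $\Pa_1$, $\N_1$ or $\N_2^+$;
\item $m$ is even, $q\in\{2,4\}$, $G=\Aut(S)$, $A$ is a field extension subgroup of type $\GO_m^-(q^2)$, and $B=\N_1$;
\item $S=\Omega_{10}^-(2)$, $A\cap S=\A_{12}$ and $B=\Pa_1$.
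\end{enumerate}
\item If $S=\Omega_4^-(q)$ or $\Omega_6^-(q)$ with $q\in\{4,16\}$, and $B=\N_1$, then $A$ is a field extension subgroup of type $\GO_2^-(q^2)$ or $\GU_3(q)$, respectively.
\item If $S=\PSU_m(q)$, where $m\geqslant5$ is odd or $(m,q)\in\{(3,4),(3,16)\}$, then $S=\PSU_9(2)$ and the factors meet $S$ in $\J_3$ and $\Pa_1$. Conversely, $\PSU_9(2)=\J_3\Pa_1$.
\item If $S=\Omega_{2n+1}(q)$ with $n\geqslant4$, and $B$ is the stabilizer of a hyperplane of plus type, then $q$ is even, so that $S\cong\Sp_{2n}(q)$. Moreover, either $A$ is the stabilizer of a hyperplane of minus type, or $A\cap S=\Sp_{2n/b}(q^b).b$ with $b$ prime, or $A\cap S=\PSL_2(17)$ with $(n,q)=(4,2)$.
\item If $S=\Sp_{2n}(q)$ with $n\geqslant3$ and $q$ even, and $B=\Pa_1$, then $A\cap S$ is $\Sp_{2n/b}(q^b).b$ with $b$ prime, or $\G_2(q)$ with $n=3$.
\end{enumerate}
\end{theorem}

Part~(b) is read off from the entries for $\SL_2(q^2)\cong\Omega_4^-(q)$ and $\SU_4(q)\cong\Omega_6^-(q)$. There $B\cap S$ appears as $\SL_2(q)$ or $\Sp_4(q)$, and $A\cap S$ as a dihedral group of order $2(q^2+1)$ or the stabilizer of a nonsingular point of the unitary space.

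We also quote two classical results.

\begin{theorem}\label{ThmQuoted}
The following hold.
\begin{enumerate}[{\rm(a)}]
\item {\rm(\cite{JP1976}; see also~\cite[6.1]{MS2012})} If $n\geqslant4$ and $W$ is the natural module of $\Omega_{2n}^-(q)$, then $\mathrm{H}^1(\Omega_{2n}^-(q),W)=0$.
\item {\rm(\cite{Kantor1972})} A subgroup of $\Sy_{12}$ that is transitive on $4$-subsets is $4$-transitive, and so is $\M_{12}$, $\A_{12}$ or $\Sy_{12}$.
\end{enumerate}
\end{theorem}

\section{Notation}

The facts recalled in this section can be found in~\cite[Chapter~2, \S4.1 and \S4.3]{KL1990}. Let $q=p^f$ with $p$ prime, let $m\geqslant4$, and put $n=m-1$. Let $(V,Q)$ be a quadratic space of minus type and dimension $2m$ over $\bbF_q$, with polar form $\beta$. Put $L=\POm(V)$ and $\Gamma=\PGaO(V)=\Aut(L)$. For even $q$ we identify $\Gamma$ with the group of semilinear bijections $g$ satisfying $Q(v^g)=Q(v)^\sigma$, where $\sigma$ is the field automorphism of $g$. In that case $\Gamma/L$ is cyclic of order $2f$, and $\GO(V)/L$ has order~$2$.

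Let $U$ be a point or a hyperbolic plane of $V$. Write $L_{(U)}$ for the image in $L$ of the pointwise stabilizer of $U$ in $\Omega(V)$, and attach to $U$ a quadratic space $W$ as follows.
\[
\begin{array}{l|l|l}
U & W & L_{(U)}\\ \hline
\text{nonsingular point} & U^\perp & \Omega_{2n+1}(q)\\
\text{singular point} & U^\perp/U & q^{2n}{:}\Omega_{2n}^-(q)\\
\text{hyperbolic plane} & U^\perp & \Omega_{2n}^-(q)
\end{array}
\]
Then $L_{(U)}=(\Gamma_U)^{(\infty)}$ and $\Gamma_U=\Nor_\Gamma(L_{(U)})$. The natural map $\Gamma_U\to\PGaO(W)$ sends $L_{(U)}$ onto $\POm(W)$.

A \emph{hyperbolic pair} is an ordered pair $(e,e')$ of singular vectors with $\beta(e,e')=1$. For $q\in\{2,4\}$ and such a pair, put $D=L_{e,e'}$. As $L$ is transitive on hyperbolic pairs, $\Gamma_{e,e'}=D\langle\phi\rangle$ with $\phi L$ a generator of $\Gamma/L$. Let $r\in\GO(V)\setminus L$ be the reflection in $e+e'$; it swaps $e$ and $e'$ and centralizes $\Gamma_{e,e'}$. The plane $\langle e,e'\rangle$ contains $2(q-1)$ hyperbolic pairs, so $D\langle\phi,r\rangle/D$ is a Sylow $2$-subgroup of $\Gamma_{\langle e,e'\rangle}/D$.

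Let $\Tr$ be the trace from $\bbF_{q^2}$ to $\bbF_q$. We use three field extension subgroups $S$ of $L$. In each case $V$ is regarded as an $m$-dimensional space $V_\sharp$ over $\bbF_{q^2}$.
\begin{enumerate}[{\rm(F1)}]
\item For $m$ odd, $Q(v)=h(v,v)$ for a Hermitian form $h$ on $V_\sharp$, and $S=\SU_m(q)$. Here $\beta=\Tr\circ h$.
\item For $m$ and $q$ even, $Q=\Tr\circ Q_\sharp$ for a quadratic form $Q_\sharp$ of minus type on $V_\sharp$, and $S=\Omega_m^-(q^2)$.
\item For $m/2$ odd and $q$ even, applying (F1) to $(V_\sharp,Q_\sharp)$ gives $S=\SU_{m/2}(q^2)$.
\end{enumerate}
Each $S$ is unique up to conjugacy in $\Gamma$. Its normalizer $N=\Nor_\Gamma(S)$ is semilinear on $V_\sharp$, and preserves $h$ or $Q_\sharp$ up to field automorphisms and, if $q$ is odd, scalars in $\bbF_q$.

Let $q$ be even. Taking field automorphisms gives a surjection $\tau\colon N\to\Aut(\bbF_{q^2})$, and in~(F1) we have $\ker\tau=\GU_m(q)=N\cap L$. In the three cases $N/S$ is $(q+1){:}2f$, cyclic of order $4f$, and $(q^2+1){:}4f$. For $q\in\{2,4\}$, let $\widehat S$ be the preimage in $N$ of a Sylow $2$-subgroup of $N/S$. Thus $\widehat S/S$ is cyclic, and
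\[
\widehat S=\SU_m(q).(2f),\quad\GaO_m^-(q^2)\quad\text{or}\quad\SU_{m/2}(q^2).(4f).
\]

\section{Infinite families of $(X,Y)$ in Table~\ref{TabMain}}\label{SecInfinite}

Rows~1 and~2 are a consequence of Witt's lemma.

\begin{lemma}\label{LemRow1}
Let $m$ be odd, let $X=L_{(U)}$ for a point $U$, and let $Y=\SU_m(q)$ be as in {\rm(F1)}. Then $L=XY$.
\end{lemma}

\begin{proof}
The group $\SU_m(q)$ is transitive on the nonzero vectors $v$ with a given value of $h(v,v)=Q(v)$. So it has the same orbits on vectors as $\Omega(V)$.
\end{proof}

Rows~3--9 all rest on the next lemma. Let $q$ be even, and put
\[
\Lambda=\{x\in\bbF_{q^2}\mid x+x^q=1\}.
\]
In case~(F1), let $\Delta$ be the set of hyperbolic pairs and put $\lambda(e,e')=h(e,e')$. In cases (F2) and~(F3), let $\Delta=\{v\in V\mid Q(v)=1\}$ and put $\lambda(v)=Q_\sharp(v)$. In each case $\Gamma$ acts on $\Delta$ and $L$ is transitive.

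\begin{lemma}\label{LemTrace}
The map $\lambda$ induces a bijection from the set of $S$-orbits on $\Delta$ to $\Lambda$, and $\lambda(\delta^g)=\lambda(\delta)^{\tau(g)}$ for $\delta\in\Delta$ and $g\in N$. For $S\leqslant T\leqslant N$, the following are equivalent:
\begin{enumerate}[{\rm(a)}]
\item $T$ is transitive on $\Delta$;
\item $q\in\{2,4\}$ and $\tau(T)=\Aut(\bbF_{q^2})$;
\item $q\in\{2,4\}$ and $T$ contains an $N$-conjugate of $\widehat S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta=\Tr\circ h$ or $Q=\Tr\circ Q_\sharp$, the image of $\lambda$ is $\Lambda$. A fibre consists of the pairs of $h$-singular vectors with a given nonzero inner product, or of the vectors with a given nonzero value of $Q_\sharp$. By Witt's lemma it is an orbit of the full isometry group of the form defining $S$. The stabilizer of one of its members contains unitary maps of every determinant, or a reflection in case~(F2), so the fibre is an $S$-orbit. The formula for $\lambda(\delta^g)$ says that $g$ preserves $h$ or $Q_\sharp$ up to $\tau(g)$.

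Hence (a) holds if and only if $\tau(T)$ is transitive on $\Lambda$. As $|\Lambda|=2^f$ and $|\Aut(\bbF_{q^2})|=2f$, this forces~(b). Conversely, for $q\in\{2,4\}$ the polynomial $x^q+x+1$ is irreducible over $\bbF_2$, so $\Aut(\bbF_{q^2})$ is regular on its set of roots $\Lambda$. Thus (a) and (b) are equivalent. For these $q$ the group $\Aut(\bbF_{q^2})$ is a nontrivial quotient of the cyclic $2$-group $\widehat S/S$, and so no proper subgroup of $\widehat S/S$ maps onto it. Sylow's theorem now shows that (b) and (c) are equivalent.
\end{proof}

\begin{lemma}\label{LemRow3}
Let $m$ be odd, let $q\in\{2,4\}$, and let $S$ be as in {\rm(F1)}.
\begin{enumerate}[{\rm(a)}]
\item {\rm(Row 3)} If $q=2$, $X=D\langle r\phi\rangle=L_{\{e,e'\}}$ and $Y=S$, then $L=XY$.
\item {\rm(Rows 4 and 5)} If $Y=\widehat S$, and either $X=D\langle\phi\rangle$, or $q=4$ and $X=D\langle r\phi\rangle$, then $\Gamma=XY$.
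\end{enumerate}
\end{lemma}

\begin{proof}
Reversing a hyperbolic pair changes its label $x\in\Lambda$ to $x^q\neq x$. For $q=2$ there are only two labels, so $S$ is transitive on unordered hyperbolic pairs. This is~(a).

By Lemma~\ref{LemTrace} we have $\Gamma=\Gamma_{e,e'}\widehat S$, which is~(b) for $X=D\langle\phi\rangle$. Let $q=4$ and $X=D\langle r\phi\rangle$, so that $|X|=|\Gamma_{e,e'}|$. If $g\in\widehat S$ swaps $e$ and $e'$, then $\tau(g)$ is $x\mapsto x^4$ by regularity on $\Lambda$, and so $g$ is $\bbF_4$-linear. The elements of $X$ that swap $e$ and $e'$ lie in $D(r\phi)^{\pm1}$ and are not $\bbF_4$-linear. Therefore $X\cap\widehat S\leqslant\Gamma_{e,e'}\cap\widehat S$, whence $|X\widehat S|\geqslant|\Gamma_{e,e'}\widehat S|=|\Gamma|$.
\end{proof}

\begin{lemma}\label{LemRow6}
Let $q\in\{2,4\}$, let $X=\widehat S$ with $S$ as in {\rm(F2)} or {\rm(F3)}, and let $Y=\Gamma_U$ for a nonsingular point $U$. Then $\Gamma=XY$.
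\end{lemma}

\begin{proof}
Every nonsingular point contains exactly one vector of $\Delta$, and $X$ is transitive on $\Delta$ by Lemma~\ref{LemTrace}.
\end{proof}

\section{Sporadic cases of $(X,Y)$ in Table~\ref{TabMain}}\label{SecSporadic}

For $(m,q)=(5,2)$, realize $V$ as the space of even subsets of $\{1,\dots,12\}$ modulo complementation, with $Q(x)=|x|/2$ modulo~$2$. This gives the maximal subgroup $\A_{12}$ of $L$, which is unique up to conjugacy and has normalizer $\Sy_{12}$ in $\Gamma$; see~\cite{Atlas}. The subgroups $\M_{12}$ of $\Sy_{12}$ form a single class.

\begin{lemma}\label{LemRow10}
Let $(m,q)=(5,2)$, let $X=\A_{12}$ or $\M_{12}$, and let $Y=L_{(U)}$ for a singular point $U$. Then $L=XY$. Moreover, the stabilizer of $U$ in $\Sy_{12}$ fixes an anisotropic plane of $U^\perp/U$.
\end{lemma}

\begin{proof}
The nonzero singular vectors correspond to the $4$-subsets, and $X$ is transitive on these. The even subsets of the $4$-subset spanning $U$ give a plane of $U^\perp/U$. Its three nonzero vectors are represented by $2$-subsets, so they are nonsingular.
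\end{proof}

The preimage in $\SU_9(2)$ of the subgroup $\J_3$ in Theorem~\ref{ThmLPS}(c) is a perfect group $3.\J_3$, unique up to conjugacy in $\GU_9(2)$; see~\cite[Table~8.57]{BHR2013}.

\begin{lemma}\label{LemRow11}
Let $(m,q)=(9,2)$, let $X=3.\J_3<\SU_9(2)$, and let $Y=L_{(U)}$ for a singular point $U$. Then $L=XY$.
\end{lemma}

\begin{proof}
By Theorem~\ref{ThmLPS}(c), $X$ is transitive on the singular points of $V_\sharp$. It contains the scalars of $\bbF_4^\times$, so it is transitive on the nonzero singular vectors.
\end{proof}

\section{Proof of Theorem~\ref{ThmMain}}

By Sections~\ref{SecInfinite} and~\ref{SecSporadic}, the pairs in Table~\ref{TabMain} are factor pairs of $L$. So (b) implies (a) by Lemma~\ref{LemPair}(a).

For the converse, we first note that $\Gamma=\Nor_\Gamma(X)L\,\Nor_\Gamma(Y)$ in every row. In Row~1 this holds because $N$ is transitive on the nonsingular points, as multiplication by $\bbF_{q^2}^\times$ scales $Q$ by arbitrary elements of $\bbF_q^\times$. In the other rows one of $X$ and $Y$ is normalized by a supplement $\Gamma_U$ or $\Gamma_{e,e'}$ of $L$. By Lemma~\ref{LemPair}(c) we may therefore conjugate $X$ and $Y$ independently in $\Gamma$.

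Now let $G=HK$ with $H$ and $K$ core-free. By Lemma~\ref{LemPair}(b) we may assume that
\[
G=HL=KL.
\]
After interchanging the factors if necessary, $H\leqslant A$ and $K\leqslant B=G_U$, with $A$ and $B$ as in case (i), (ii) or (iii) of Theorem~\ref{ThmLPS}(a). If $q=2$ and $K$ fixes a nonsingular point, we choose $U$ to be such a point; its stabilizer is maximal in $G$. Since a hyperbolic plane over $\bbF_2$ has a unique nonsingular point,
\begin{equation}\label{EqnChoice}
\text{if $q=2$ and $K$ fixes a hyperbolic plane, then $U$ is a nonsingular point.}
\end{equation}
We begin by determining $H^{(\infty)}$.

\begin{lemma}\label{LemH}
One of the following holds:
\begin{enumerate}[{\rm(a)}]
\item $H^{(\infty)}$ is one of the groups $S$ in {\rm(F1)--(F3)};
\item $q=2$, $U$ is a singular point, and $(m,H^{(\infty)})$ is $(5,\A_{12})$, $(5,\M_{12})$ or $(9,3.\J_3)$.
\end{enumerate}
\end{lemma}

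\begin{proof}
In case~(iii), $H\leqslant\Sy_{12}$ is transitive on $4$-subsets, and Theorem~\ref{ThmQuoted}(b) gives~(b).

In case~(ii), $H$ is transitive on $\Delta$. Every nonsingular point of $V_\sharp$ meets $\Delta$, so $H$ is transitive on these points, on which $\Omega_m^-(q^2)$ is primitive. If $H\geqslant\Omega_m^-(q^2)$, then (a) holds. Otherwise, by Theorem~\ref{ThmLPS}(a) and~(b), $H$ lies in a field extension subgroup of $A$ of type $\GO_{m/2}^-(q^4)$ or $\GU_{m/2}(q^2)$. For the first type, $Q$ is the trace of an $\bbF_{q^4}$-valued quadratic form that $H$ preserves up to field automorphisms. The values of this form on $\Delta$ are the $q^3$ elements of trace~$1$ over $\bbF_q$. They cannot form a single orbit of $\Aut(\bbF_{q^4})$, which has order $4f=2q$. So the second type occurs.

It remains to treat the situation where $H\leqslant M\leqslant G$ and $M^{(\infty)}=S$ is unitary, as in (F1) or~(F3); in case~(i) we take $M=A$. Then $M=HM_U$, and $M$ induces an almost simple group on the points of the unitary space. The image of $M_U$ is core-free, since it fixes the span of $U$ over the larger field. If the image of $H$ contains the socle, then $H^{(\infty)}=S$ as $S$ is quasisimple.

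Otherwise, by Lemma~\ref{LemPair}(b) and Theorem~\ref{ThmLPS}(c), we have $(m,q)=(9,2)$, and the two images meet $\PSU_9(2)$ in subgroups of $\J_3$ and $\Pa_1$, in some order. By~\eqref{EqnChoice}, $U$ is a point. The image of $M_U$ contains the stabilizer in $\PSU_9(2)$ of the point $\bbF_4U$, which is too large to lie in $\J_3$. So this stabilizer lies in $\Pa_1$, and $U$ is singular. Now $|H|$ is divisible by the number $513\cdot255$ of singular points of $V$, and hence by $17\cdot19$. No maximal subgroup of $\J_3$ has order divisible by $17\cdot19$ (see~\cite{Atlas}), so $H^{(\infty)}=3.\J_3$.
\end{proof}

To determine $K^{(\infty)}$ we need the following fact.

\begin{lemma}\label{LemTrans}
Let $(W,Q)$ be a quadratic space of minus type and dimension $2n$ over $\bbF_q$, with $n\geqslant4$ even. Let $\Sigma$ be the set of its singular points, of its hyperbolic planes, or of its anisotropic planes. Then every subgroup $T$ of $\PGaO(W)$ that is transitive on $\Sigma$ contains $\POm(W)$.
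\end{lemma}

\begin{proof}
Suppose not. Put $E=T\,\POm(W)$ and take $\sigma\in\Sigma$. Then $E=TE_\sigma$, and both factors supplement $\POm(W)$. By Theorem~\ref{ThmLPS}(a), $q$ is even, one factor fixes a nonsingular point, and the other lies in a subgroup of type $\GO_n^-(q^2)$. A point is perpendicular to some but not all members of $\Sigma$, so $T$ fixes no point. Hence $E_\sigma$ fixes a nonsingular point. The stabilizer of a singular point fixes no other point, and that of an anisotropic plane fixes no point at all. So $\Sigma$ consists of hyperbolic planes.

The group $T$ preserves the set of zeros of a quadratic form $Q_\sharp$ over $\bbF_{q^2}$ with $Q=\Tr\circ Q_\sharp$. Rescaling a hyperbolic pair for $Q_\sharp$ gives a member of $\Sigma$ on both of whose singular points $Q_\sharp$ vanishes. On the other hand, a vector $u$ with $Q_\sharp(u)=1$ is singular for $Q$, and so lies in a member of $\Sigma$ without this property. This contradicts transitivity.
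\end{proof}

\begin{lemma}\label{LemK}
Either $U$ is a point and $K^{(\infty)}=L_{(U)}$, or $m$ is odd and $K^{(\infty)}=L_{(U')}$ for a hyperbolic plane $U'$.
\end{lemma}

\begin{proof}
Let $W$ be the space attached to $U$, and let $\overline K$ be the image of $K$ in $\PGaO(W)$. Note that $K^{(\infty)}\leqslant L_{(U)}$. From $G=AK$ we get $G_U=A_UK$. Hence
\begin{equation}\label{EqnOrbit}
\text{if $A_U$ fixes a subspace $\sigma$ of $W$, then $\overline K$ is transitive on the $G_U$-orbit of $\sigma$.}
\end{equation}

\emph{Case~1: $U$ is a singular point or a hyperbolic plane.} Here $n=m-1\geqslant4$ is even, so $\Omega(W)$ is simple. We claim that $A_U$ fixes a subspace of one of the kinds in Lemma~\ref{LemTrans}. In case~(iii) this is part of Lemma~\ref{LemRow10}. In case~(i), $A_U$ fixes the $\bbF_{q^2}$-span $U_\sharp$ of $U$. If $U$ is a singular point, then $U_\sharp/U$ is a singular point of $W$. If $U$ is a hyperbolic plane, then $U_\sharp$ is a nondegenerate $4$-space of plus type, and $U_\sharp\cap W$ is a hyperbolic plane. This proves the claim.

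By~\eqref{EqnOrbit} and Lemma~\ref{LemTrans}, $K^{(\infty)}$ maps onto $\Omega(W)$. If $U$ is a hyperbolic plane, this means that $K^{(\infty)}=L_{(U)}$. If $U$ is a singular point, then $L_{(U)}=R{:}L_{(U')}$ for a hyperbolic plane $U'$ containing $U$, where $R\cong W$ is a minimal normal subgroup. So $K^{(\infty)}$ is either $L_{(U)}$ or a complement to $R$. By Theorem~\ref{ThmQuoted}(a), every complement is conjugate to $L_{(U')}$.

\emph{Case~2: $U$ is a nonsingular point.} If $\overline K\geqslant\Omega(W)$, then $K^{(\infty)}=L_{(U)}$. So assume that $\overline K$ is core-free. Again $A_U$ fixes the $\bbF_{q^2}$-span $U_\sharp$ of $U$. For odd $m$, the space $U_\sharp^\perp$ is a hyperplane of plus type in $W$. For even $m$, the space $U_\sharp/U$ is a point of the symplectic space $W/U$. The group $\Omega(W)$ is primitive on such hyperplanes and on such points. By~\eqref{EqnOrbit}, $\overline K$ therefore lies in one of the maximal subgroups listed in Theorem~\ref{ThmLPS}(d) or~(e), respectively. In particular, $q$ is even.

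Suppose that $m$ is odd and $\overline K$ fixes a hyperplane of minus type in $W$. Then $K$ fixes its orthogonal complement in $V$, which is a hyperbolic plane $U'$. The argument of Case~1 does not use the maximality of $G_U$, so it applies to $U'$ and gives $K^{(\infty)}=L_{(U')}$.

In the remaining possibilities, $K\cap L$ lies in a subgroup $\Sp_{2n/b}(q^b).b$, $\PSL_2(17)$ or $\G_2(q)$ of $L_U\cong\Sp_{2n}(q)$. We exclude these. The index $|K:K\cap L|$ divides $2f$, which is at most $q$, and $|K|$ is divisible by
\[
|G:A|=
\begin{cases}
q^{n(n+1)/2}\prod_{i=1}^n\big(q^i+(-1)^i\big)&\text{if $m$ is odd,}\\[1mm]
\frac12\,q^{(n+1)^2/2}\prod_{1\leqslant i\leqslant n,\ i\text{ odd}}(q^{2i}-1)&\text{if $m$ is even.}
\end{cases}
\]
Thus the $2$-part $|K|_2$ is at least $q^{n(n+1)/2}$. If $(n,q)=(4,2)$, then $7$ divides $|K\cap L|$, which rules out $\Sp_4(4).2$ and $\PSL_2(17)$. For other $(n,q)$, the containment $K\cap L\leqslant\Sp_{2n/b}(q^b).b$ would give $|K|_2\leqslant q^{1+n^2/3}$ if $b$ is odd, and $|K|_2\leqslant2q^{1+n^2/2}$ with $n\geqslant4$ if $b=2$. Both bounds are less than $q^{n(n+1)/2}$.

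Finally, let $n=3$ and $K\cap L\leqslant\G_2(q)$. Then $q^8/2\leqslant|K|_2\leqslant q^7$, so $q=2$ and $G=\GO(V)$. Now $|G:A|=24192=2|\G_2(2)|$. Hence $K\cap L=\G_2(2)$, and $K$ is regular on the cosets of $A$. However, both $A$ and $K$ contain an element $x$ of order~$3$ with $\dim[V,x]=4$. In $A$, take $x$ in the subgroup $\Omega_2^+(4)$ of $\Omega_4^-(4)$. In $K$, take $x$ in the subgroup $\SL_3(2)$ of $\G_2(2)$ that acts on $W/U$ as the sum of its natural module and the dual. For any such $x$, the space $[V,x]$ is a Hermitian plane over $\bbF_4$ on which $x$ acts as a scalar. So the two elements are conjugate in $\GO(V)$ by Witt's lemma, contradicting regularity.
\end{proof}

We now consider the two outcomes of Lemma~\ref{LemK}, starting with the second.

\begin{lemma}\label{LemPlane}
If $m$ is odd and $K^{(\infty)}=L_{(U')}$ for a hyperbolic plane $U'$, then $(K,H)$ tightly contains a conjugate of a pair in Rows~{\rm3--5} of Table~$\ref{TabMain}$.
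\end{lemma}

\begin{proof}
We have $K\leqslant G_{U'}$, so $H$ is transitive on hyperbolic planes. By~\eqref{EqnChoice} and Lemma~\ref{LemH}, $S\leqslant H\leqslant N$ with $S$ as in~(F1). Let $(e,e')$ be a hyperbolic pair in $U'$. The others are $(ce,c^{-1}e')$ with $c\in\bbF_q^\times$ and their reverses. So the values of $h$ on the hyperbolic pairs of a given plane form a set $\{x,x^q\}$ with $\Tr(x)=1$, and every such set arises from some plane.

If $q$ is odd, then some planes have $x=1/2\in\bbF_q$ and others have $x\notin\bbF_q$. As $N$ preserves this distinction, $q$ must be even. Then $\tau(H)$ is transitive on the sets $\{x,x^q\}$ with $x\in\Lambda$. Since $\tau(N)$ contains $x\mapsto x^q$, it is transitive on $\Lambda$, and Lemma~\ref{LemTrace} gives $q\in\{2,4\}$. Note that $K^{(\infty)}=D$.

Let $q=4$. There are two sets $\{x,x^4\}$, and $x\mapsto x^4$ fixes both. So $\tau(H)=\Aut(\bbF_{16})$, and $H$ contains a conjugate of $\widehat S$ by Lemma~\ref{LemTrace}. As $KL=HL$, some $2$-element of $K$ is not $\bbF_4$-linear. After conjugation in $\Gamma_{U'}$ it lies in $D\langle\phi,r\rangle$, and hence in $D\phi^{\pm1}$ or $D(r\phi)^{\pm1}$. Thus $K$ contains a conjugate of $D\langle\phi\rangle$ or $D\langle r\phi\rangle$, as in Row~5.

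Let $q=2$, so that $\Gamma_{U'}/D=\{D,D\phi,Dr,Dr\phi\}$. If $r\phi\in K$, then we have Row~3. Assume that $r\phi\notin K$. An element $g$ of $N_{U'}$ swaps $e$ and $e'$ exactly when $\tau(g)\neq1$, that is, when $g\notin L$. Hence $H_{U'}\leqslant D\langle r\rangle$. Since $r\phi\in L_{U'}\leqslant G_{U'}=H_{U'}K$, it follows that $K\nleqslant D\langle r\rangle$, and so $\phi\in K$. Then $HL=KL=\Gamma$, whence $\tau(H)\neq1$. By Lemma~\ref{LemTrace}, $H$ contains a conjugate of $\widehat S$, and we have Row~4.
\end{proof}

We are left with the outcome that $U$ is a point and $K^{(\infty)}=L_{(U)}$. If $m$ is odd, then by Lemma~\ref{LemH} the groups $H^{(\infty)}$ and $K^{(\infty)}$ themselves form a pair in Row~1, 2, 10 or~11, in some order. If $m$ is even, then $KL=G=\Gamma$ and $L_U=L_{(U)}\leqslant K\leqslant\Gamma_U$, so $K=\Gamma_U$. By Lemma~\ref{LemH} we have $S\leqslant H\leqslant N$ with $S$ as in (F2) or~(F3). As $H$ is transitive on $\Delta$, it contains a conjugate of $\widehat S$ by Lemma~\ref{LemTrace}. This gives one of Rows~6--9, and Theorem~\ref{ThmMain} is proved.\qed

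\begin{thebibliography}{99}

\bibitem{BHR2013}
J. N. Bray, D. F. Holt and C. M. Roney-Dougal,
\emph{The maximal subgroups of the low-dimensional finite classical groups},
Cambridge University Press, Cambridge, 2013.

\bibitem{BL2021}
T. C. Burness and C. H. Li,
On solvable factors of almost simple groups,
\emph{Adv. Math.}, 377 (2021), 107499.

\bibitem{Atlas}
J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
\emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{Giudici2006}
M. Giudici,
Factorisations of sporadic simple groups,
\emph{J. Algebra}, 304 (2006), 311--323.

\bibitem{GGP2023}
M. Giudici, S. P. Glasby and C. E. Praeger,
Subgroups of classical groups that are transitive on subspaces,
\emph{J. Algebra}, 636 (2023), 804--868.

\bibitem{GLWX}
R. M. Guralnick, C. H. Li, L. Wang and B. Xia,
Factorizations of almost simple groups with applications,
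arXiv:2402.18373.

\bibitem{HLS1987}
C. Hering, M. W. Liebeck and J. Saxl,
The factorizations of the finite exceptional groups of Lie type,
\emph{J. Algebra}, 106 (1987), 517--527.

\bibitem{JP1976}
W. Jones and B. Parshall,
On the $1$-cohomology of finite groups of Lie type,
in \emph{Proceedings of the Conference on Finite Groups (Park City, 1975)},
Academic Press, New York, 1976, 313--328.

\bibitem{Kantor1972}
W. M. Kantor,
$k$-homogeneous groups,
\emph{Math. Z.}, 124 (1972), 261--265.

\bibitem{Kantor2018}
W. M. Kantor,
Antiflag transitive collineation groups,
arXiv:1806.02203.

\bibitem{KL1990}
P. B. Kleidman and M. W. Liebeck,
\emph{The subgroup structure of the finite classical groups},
Cambridge University Press, Cambridge, 1990.

\bibitem{LWX2021}
C. H. Li, L. Wang and B. Xia,
Factorizations of almost simple orthogonal groups of minus type,
arXiv:2109.05459.

\bibitem{LX2019}
C. H. Li and B. Xia,
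Factorizations of almost simple groups with a factor having many nonsolvable composition factors,
\emph{J. Algebra}, 528 (2019), 439--473.

\bibitem{LX2022}
C. H. Li and B. Xia,
Factorizations of almost simple groups with a solvable factor, and Cayley graphs of solvable groups,
\emph{Mem. Amer. Math. Soc.}, 279 (2022), no.~1375.

\bibitem{LPS1990}
M. W. Liebeck, C. E. Praeger and J. Saxl,
The maximal factorizations of the finite simple groups and their automorphism groups,
\emph{Mem. Amer. Math. Soc.}, 86 (1990), no.~432.

\bibitem{LPS1996}
M. W. Liebeck, C. E. Praeger and J. Saxl,
On factorizations of almost simple groups,
\emph{J. Algebra}, 185 (1996), 409--419.

\bibitem{LPS2010}
M. W. Liebeck, C. E. Praeger and J. Saxl,
Regular subgroups of primitive permutation groups,
\emph{Mem. Amer. Math. Soc.}, 203 (2010), no.~952.

\bibitem{MS2012}
U. Meierfrankenfeld and B. Stellmacher,
The general FF-module theorem,
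\emph{J. Algebra}, 351 (2012), 1--63.

\bibitem{Wielandt1979}
H. Wielandt,
Zusammengesetzte Gruppen: H\"olders Programm heute,
in \emph{The Santa Cruz Conference on Finite Groups (1979)},
Proc. Sympos. Pure Math. 37, Amer. Math. Soc., Providence, 1980, 161--173.

\end{thebibliography}

\end{document}
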